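\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\bs}{\mathbf{s}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Gradients are not finitely determined]{Breaking a saddle connection inside a horn, and the failure of finite determinacy for gradient vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:(\R^n,o)\to(\R,0)$ be an analytic germ with finite Milnor number. Up to a coordinate change, $f$ is determined by a finite jet. Is the topological type of $\nabla f$ also determined by a finite jet? For $n\le 2$ this follows from Dumortier's theorem. We prove that it fails for every $n\ge3$. For an explicit polynomial, with Milnor number $16$, no jet determines even the homeomorphism type of the stable set.

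The whole Taylor series does not suffice either. The same polynomial is the Taylor series of continuum many smooth germs with pairwise non-equivalent gradients. Their stable sets are not locally connected, and so admit neither a triangulation nor a Whitney stratification.
\end{abstract}
\maketitle

\section{Introduction}

Let $g:(\R^n,o)\to(\R,0)$ be a smooth germ with an isolated critical point, and take the equation $p'=\nabla g(p)$. The trajectories converging to $o$ fill the \emph{stable set} $S(g)$. This germ is the cone over a compact set $L(g)$, the \emph{link}, see \S\ref{Sec.Notations}. The study of these trajectories at a degenerate critical point goes back to \L ojasiewicz and Thom, see \cite{Thom}, \cite{KMP}.

If the Milnor number of $g$ is finite, then the terms of high enough order can be removed by a coordinate change, \cite{Tougeron}. But this change distorts the metric, so it gives no control over the trajectories.

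\subsection{} Let $f$ be analytic, with finite Milnor number. \emph{Does some finite jet of $f$ determine the topological type of $\nabla f$?}
\begin{itemize}
\item In the plane the answer is positive. The gradient satisfies a \L ojasiewicz inequality and has a characteristic orbit, \cite{Moussu}. Such planar fields are finitely determined, \cite{Dumortier77}.
\item For general vector fields finite determinacy fails, \cite{Takens73}, already in $\R^3$, \cite{Dumortier86}. Those examples are not gradients, and gradients are much more rigid. They have no recurrence. In the analytic case their trajectories have limiting secants, \cite{KMP}, and do not oscillate, \cite{Ding}.
\item The classification of gradient singularities has moduli, \cite{Takens85}. This does not decide the question, as a modulus can be a function of a finite jet.
\end{itemize}
To our knowledge the question was open for every $n\ge3$. We answer it using the polynomial
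\begin{equation}\label{Eq.f}
f(x,y,t)=\frac{x^3}{3}-xy^2-xt^4-\frac{t^5}{5}.
\end{equation}
{\bf Theorem \ref{Thm.Main}, part 1} (roughly): {\em the stable set of $f$ is the cone over a tripod, while for every $k\ge6$ the stable set of $f+yt^k$ is the cone over an arc.}

\subsection{} A second question is how tame the stable set has to be. One expects it to be a stratified set, as it is in the plane.
\begin{itemize}
\item For analytic germs the link has the \v Cech cohomology of the negative real Milnor fibre, \cite{NS}. See \cite{Szafraniec} for further results.
\item In $\R^3$, harmonic functions are studied in \cite{Goldstein}. Stratifications of analytic flows in $\R^3$ are the subject of \cite{AS} and its sequel, under hyperbolicity and genericity assumptions on a reduction of singularities.
\end{itemize}
A smooth germ with finite Milnor number is a polynomial in suitable coordinates. Thus one could hope for the same tameness for such germs. It does not hold.

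\noindent{\bf Theorem \ref{Thm.Main}, part 2} (roughly): {\em flat perturbations of $f$ give continuum many topological types of gradients. Their links are versions of the topologist's sine curve, and their stable sets have no Whitney stratification.}

\begin{Remark}
\begin{enumerate}[\bf i.]
\item Both statements extend to all $n\ge3$. One can also keep the polynomial fixed and perturb the metric, see Corollary \ref{Thm.Metrics}.
\item The saddle connection that we break is the one in the unfolding of the elliptic umbilic, \cite{Guckenheimer}. Its sensitivity to small terms is of the kind known from canards, \cite{BCDD}. Our construction places this connection in a horn at an isolated critical point, with the distance to that point as the slow variable.
\item Two problems are not settled here. We do not know whether the stable set is always stratified when the function and the metric are both analytic. We also do not know whether gradients are finitely determined outside a set of germs of infinite codimension.
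\end{enumerate}
\end{Remark}

\subsection{Notations and conventions}\label{Sec.Notations}
\begin{enumerate}[\bf i.]
\item Smooth means $C^\infty$, and a germ is \emph{flat} if its Taylor series vanishes. Gradients are Euclidean, unless a metric is specified. Two germs of vector fields are \emph{equivalent} if a homeomorphism of $(\R^n,o)$ takes the oriented trajectories of one to those of the other. The field $\nabla f$ is \emph{finitely determined} if, for some $k$, it is equivalent to $\nabla g$ whenever $j^kg=j^kf$.

\item Fix a closed ball $\B$ of radius $\rho$, centred at $o$, with no other critical point of $g$. Let $S$ be the set of points whose forward trajectory stays in $\B$. It is compact, these trajectories converge to $o$, and $g<0$ on $S\setminus o$.

Suppose $|\nabla g|\ge c_0>0$ on the shell $\rho/2\le|p|\le\rho$. Fix $0<\delta<c_0\rho/2$ and put
\[
S_\delta:=S\cap\{g\ge-\delta\},\qquad L:=S\cap\{g=-\delta\}.
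\]
A trajectory of $S$ that starts on $\partial\B$ crosses the shell, hence $S_\delta\cap\partial\B=\varnothing$. Therefore each point $p\in S_\delta\setminus o$ flows backwards, inside $S$, to a unique point $\pi(p)\in L$. The map $(\pi,g):S_\delta\setminus o\to L\times[-\delta,0)$ is a homeomorphism. By compactness, $S_\delta$ is the cone over $L$.

The sets $S_\delta$ are forward invariant and shrink to $o$ as $\delta\to0$. Thus the germ $S(g):=(S,o)$ and the homeomorphism type $L(g)$ of $L$ do not depend on the choices. An equivalence of gradients identifies the stable sets and their forward half-trajectories. It thus induces a continuous bijection of the links, which is a homeomorphism.

\item We use the centre-stable manifold theorem, \cite{Kelley}, \cite[\S5A]{HPS}. An equilibrium of a smooth vector field has a neighborhood $U$ and a locally invariant $C^1$-manifold through it with two properties. The manifold is tangent to the sum of the generalized eigenspaces with $\operatorname{Re}\lambda\le0$. It contains every forward half-trajectory that stays in $U$.
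\end{enumerate}

\section{The link of the stable set of $f+y\Phi$}

Take $f$ as in \eqref{Eq.f}. It is semi-weighted homogeneous for the weights $(\frac13,\frac13,\frac15)$, so its Milnor number is $2\cdot2\cdot4=16$. We study the perturbations
\[
g=f+y\,\Phi(x,t),\qquad \Phi=\varphi(t)\,\chi(x/t^2),
\]
of the following two types.
\begin{itemize}
\item[(P)] $\chi\equiv1$ and $\varphi=\epsilon t^k$, with $\epsilon\ge0$ and $k\ge6$.
\item[(F)] $\chi$ is a fixed smooth function, with $\chi\ge0$, $\chi(0)=1$ and support in $[-\frac14,\frac14]$. The function $\varphi$ is smooth and vanishes for $t\le0$. We put $\Phi=0$ for $t\le0$. Then $\Phi$ is smooth, and flat along $t=0$.
\end{itemize}
In both cases $\Phi,\Phi_x=O(t^6)$ and $\Phi_t=O(t^5)$. The gradient system is
\begin{equation}\label{Eq.System}
x'=x^2-y^2-t^4+y\Phi_x,\qquad y'=-2xy+\Phi,\qquad t'=-t^4-4t^3x+y\Phi_t.
\end{equation}
Put $w=x+iy=re^{i\theta}$, and $W=X+iY:=w/t^2$ for $t\ne0$. \emph{The horn} is the set $\{t\neq0,\ |W|\le20\}$. Denote by $N$ its part with $t>0$.

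\begin{Example}
(The mechanism; this is not used in the proofs.) Put $\Phi=0$ and freeze $t>0$. The planar field $\bar w^2-t^4$ has the saddles $w=\pm t^2$, joined by a trajectory. Their eigenvalues are $\pm2t^2$, while $t$ itself moves with speed about $t^4$. Before $t$ doubles, a deviation from the connection can be amplified by a factor $e^{c/t}$. Thus a splitting of size $t^k$ is visible, however large $k$ is.
\end{Example}

\subsection{Outside the horn}
Choose the radius $\rho\le10^{-4}$ so small that on $\B$
\begin{equation}\label{Eq.Estimates}
|w'-\bar w^2|\le2t^4,\qquad |t'|\le t^4+5|t|^3r,\qquad -2t^4\le t'\le-\tfrac12t^4\ \text{ in the horn}.
\end{equation}
Then $t'\ne0$ in the horn, and $w'\ne0$ at the other points of $\B\setminus o$. Hence $o$ is the only critical point in $\B$, and we can use $S,S_\delta,L,\pi$ of \S\ref{Sec.Notations}.

The set $\{\cos3\theta<-\frac12\}$ consists of three sectors, $\Sigma_A,\Sigma_B,\Sigma_C$. In them $\theta$ differs by less than $\frac\pi9$ from $\frac\pi3$, $-\frac\pi3$, $\pi$ respectively.

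\begin{Lemma}\label{Thm.Outside}
\begin{enumerate}[\bf 1.]
\item The set $L\cap\{t=0\}$ consists of three points $A,B,C$, with $\theta=\frac\pi3,-\frac\pi3,\pi$.
\item Each point of $S\setminus o$ with $r\ge20t^2$ lies in one of the three sectors.
\item Each trajectory of $S$ with $t\ne0$ has $t>0$. It enters $N$ and never leaves it.
\item Let $p\in S_\delta\setminus o$ satisfy $r\ge20t^2$. Then the backward trajectory from $p$ to $\pi(p)$ stays in this region and in the sector of $p$. If $p_j\in\Sigma_A$ are such points and $t(p_j)\to0$, then $\pi(p_j)\to A$. The same holds for $B$ and $C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} The plane $t=0$ is invariant, and on it $(w^3)'=3r^4$. Thus a trajectory in this plane converges to $o$ exactly when $w^3\in\R_{\le0}$.

{\bf 2.} In the region $r\ge10t^2$, $r>0$, divide the field by $r$, and denote the new derivative by a dot. By \eqref{Eq.Estimates},
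\begin{equation}\label{Eq.Polar}
\begin{gathered}
(\log r)^{\cdot}=\cos3\theta+e_1,\qquad \dot\theta=-\sin3\theta+e_2,\qquad |e_1|,|e_2|\le\tfrac1{50},\\
|(\log|t|)^{\cdot}|\le\sqrt r,\qquad (\log|W|)^{\cdot}=\cos3\theta+e_3,\qquad |e_3|\le\tfrac1{25}.
\end{gathered}
\end{equation}
(The second line concerns $t\ne0$. The case $t=0$ is covered by part 1.) In particular $(\cos3\theta)^{\cdot}>2$ wherever $|\cos3\theta|\le\frac12$.

Start at a point with $|W|\ge20$ and $\cos3\theta\ge-\frac12$. Within time $\frac12$ the trajectory reaches $\cos3\theta\ge\frac12$. Meanwhile $\log|W|$ drops by less than $\log2$, so \eqref{Eq.Polar} remains valid. From then on $\cos3\theta\ge\frac12$, and both $r$ and $|W|$ increase. Such a trajectory does not converge to $o$.

{\bf 3.} By part 2, on $S\cap\{|W|\ge20\}$ we have
\begin{equation}\label{Eq.Decay}
(\log r)^{\cdot}\le-\tfrac14,\qquad(\log|W|)^{\cdot}\le-\tfrac14 .
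\end{equation}
Hence a trajectory of $S$ cannot leave the horn. Suppose it never enters the horn. As $r\to0$ and $(\log r)^{\cdot}$ is bounded, the new time tends to infinity. Then \eqref{Eq.Decay} gives $|W|\to0$, a contradiction. Finally, $t'<0$ in the horn, so convergence to $o$ forces $t>0$.

{\bf 4.} The first assertion follows from part 2 and \eqref{Eq.Decay}. By \eqref{Eq.Polar} and \eqref{Eq.Decay}, the variation of $\log t$ between $p$ and $\pi(p)$ is at most $4\int_0^\rho r^{-1/2}dr=8\sqrt\rho<\log2$. Thus $t(\pi(p_j))\to0$. Each limit point of $\pi(p_j)$ then lies in $L\cap\{t=0\}\cap\overline{\Sigma}_A=\{A\}$.
\end{proof}

\subsection{Inside the horn}
Pass to the coordinates $(X,Y,t)$ and divide the field by $t^2$. From now on the dot denotes the derivative in this new time, $\sigma$. Put $\psi:=\varphi/t^4$ and $\kappa:=t+4t^2X-Y\Phi_t/t$. Then \eqref{Eq.System} becomes
\begin{equation}\label{Eq.Horn}
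\begin{aligned}
\dot X&=X^2-Y^2-1+2\kappa X+\psi(t)\chi'(X)Y,\\
\dot Y&=-2(X-\kappa)Y+\psi(t)\chi(X),\\
\dot t&=-\kappa t.
\end{aligned}
\end{equation}
This field extends smoothly across $t=0$. For bounded $W$ one has $\psi=O(t^2)$ and $\kappa=t+O(t^2)$. We take $\rho$ so small that, in addition to \eqref{Eq.Estimates}, on $N\cap\B$
\begin{equation}\label{Eq.Horn.Estimates}
-2t^2\le\dot t\le-\tfrac12t^2,\qquad|\kappa|\le\tfrac14,\qquad\dot X<0\ \text{ where }X=\tfrac12.
\end{equation}
On the invariant plane $t=0$ the system is $\dot W=\bar W^2-1$. This is the gradient of $G:=\operatorname{Re}(W^3/3-W)$. Its critical points are $P=1$ and $Q=-1$, with $G(P)=-\frac23$ and $G(Q)=\frac23$.

\begin{Lemma}\label{Thm.Link}
The link is a disjoint union $L=J\sqcup R$, with the following properties.
\begin{enumerate}[\bf 1.]
\item $J$ is a compact arc with the endpoints $A,B$.
\item $R$ is open in $L$ and homeomorphic to $[0,1)$, with the endpoint $C$. A tail of $R$ has a parametrization $\ell(\tau)$, $0<\tau\le b$. The set $\Lambda$ of limit points of $\ell(\tau)$ as $\tau\to0$ is a non-empty connected subset of $J$.
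\item (The case (P)) If $\epsilon=0$, then $\Lambda$ is one interior point of $J$. If $\epsilon>0$, then $\Lambda=\{B\}$.
\item (The case (F))
\begin{enumerate}[\bf i.]
\item The point $\ell(\tau)$ depends only on the restriction of $\varphi$ to $[\tau,2\tau]$.
\item If $\varphi\ge0$ on $[\tau,2\tau]$, then $y(\ell(\tau))\le0$. If $\varphi\le0$ there, then $y(\ell(\tau))\ge0$.
\item Let $\tau_j\to0$. If $\varphi=e^{-1/\sqrt t}$ on all the segments $[\tau_j,2\tau_j]$, then $\ell(\tau_j)\to B$. If $\varphi=-e^{-1/\sqrt t}$ on them, then $\ell(\tau_j)\to A$.
\item If $\varphi=0$ on $[b,\infty)$, then $y=0$ on $R\setminus\ell((0,b])$.
\end{enumerate}
\end{enumerate}
In the case (F), the constants $\rho,\delta,b$ can be chosen the same for any family of functions $\varphi$ that is bounded in the $C^\infty$-topology. Part 4.i refers to such a common choice.
\end{Lemma}
\begin{proof}
{\bf Step 1.} \emph{Each trajectory of $S$ with $t>0$ converges to $(P,0)$ or to $(Q,0)$, in the coordinates $(W,t)$.}

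By Lemma \ref{Thm.Outside} the trajectory eventually stays in $N$, and $t\to0$. By \eqref{Eq.Horn.Estimates}, $\sigma\to\infty$. On $N$ one has $\dot G=|W^2-1|^2+O(t)$. Thus for each $c\ne\pm\frac23$ there is $t_c>0$ satisfying
\begin{equation}\label{Eq.Levels}
\dot G>0\quad\text{on }N\cap\{G=c,\ t\le t_c\}.
\end{equation}
Each such level is eventually crossed only upwards, so $G$ has a limit along the trajectory. The $\omega$-limit set is a compact connected invariant subset of the plane $t=0$, and $G$ is constant on it. Hence it is $\{P\}$ or $\{Q\}$.

\medskip
{\bf Step 2.} \emph{The two families of trajectories are parametrized by open arcs.}

At both $(P,0)$ and $(Q,0)$ the eigenvalues of \eqref{Eq.Horn} are $2,-2,0$. The unstable direction is $\partial_X$ at $P$ and $\partial_Y$ at $Q$. Therefore the centre-stable manifolds are graphs, $X=\xi(Y,t)$ and $Y=\eta(X,t)$. The second contains the stable separatrices of $Q$ in the plane $t=0$, so $\eta(X,0)=0$. Fix a small $a\in(0,\frac14)$, then a small $b>0$, and put
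\begin{align*}
D_P&:=\{X=\xi(Y,t),\ |Y|\le a,\ 0<t\le b\},\\
D_Q&:=\{Y=\eta(X,t),\ |X+1|\le a,\ 0<t\le b\}.
\end{align*}
We may assume that both sets lie in $N\cap\B\cap\{g>-\delta\}$, and that $X\ge\frac12$ on $D_P$. Below we decrease $b$ finitely many times.

Let $\Gamma_P\subset D_P$ be the union of the three sides $Y=\pm a$, $t=b$. Let $\Gamma_Q\subset D_Q$ be the union of the sides $X=-1\pm a$, $t=b$. Both are open arcs. For small $b$ the field \eqref{Eq.Horn} points strictly inwards along all these sides. Hence $D_P,D_Q$ are forward invariant and lie in $S_\delta$. By Step 1 their trajectories converge to $P$ and to $Q$ respectively.

Conversely, a trajectory converging to $P$ has a tail in $D_P$, by \S\ref{Sec.Notations}.iii. Followed backwards, it reaches $\Gamma_P$ in finite time, as $\dot t\le-t^2/2$. It meets $\Gamma_P$ only once. The same holds for $Q$. Thus $\pi$ is continuous and injective on $\Gamma_P$ and on $\Gamma_Q$, and
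\[
L=\{A,B,C\}\sqcup\pi(\Gamma_P)\sqcup\pi(\Gamma_Q).
\]
Put $J:=\pi(\Gamma_P)\cup\{A,B\}$ and $R:=\pi(\Gamma_Q)\cup\{C\}$. It remains to follow the four ends of the two arcs.

\medskip
{\bf Step 3.} \emph{Three of the ends.} We start with an escape estimate.

\smallskip
\noindent\emph{Claim. Let $p_j=(X_j,Y_j,t_j)\in S_\delta\cap N$, with $X_j\ge\frac12$, with $Y_j$ of a constant sign $e=\pm1$, and with $t_j\to0$ and $t_j\log|Y_j|\to0$. Assume that either $|Y_j|\ge a$ for all $j$, or $e\psi\chi\le0$ on $\{X\ge\frac12,\ t>0\}$. Then $\pi(p_j)\to A$ if $e=1$, and $\pi(p_j)\to B$ if $e=-1$.}
\smallskip

Follow the trajectory of $p_j$ in the backward time $\bar\sigma=-\sigma$, as long as it stays in $N$. By \eqref{Eq.Horn.Estimates} the inequality $X\ge\frac12$ persists, and $t\le2t_j$ for $\bar\sigma\le1/(4t_j)$. During this time, for large $j$, either assumption gives
\[
\frac{d|Y|}{d\bar\sigma}=2(X-\kappa)|Y|-e\psi\chi\ \ge\ \frac{|Y|}4 .
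\]
Now $4\log(20/|Y_j|)=o(1/t_j)$. Hence the trajectory reaches $|W|=20$ while $t\le2t_j$, and so before it reaches the level $g=-\delta$. At that point $X>0$ and $eY>0$. By part 2 of Lemma \ref{Thm.Outside}, the point lies in $\Sigma_A$ if $e=1$, and in $\Sigma_B$ if $e=-1$. Part 4 of that lemma proves the Claim.

Apply the Claim to the sides $Y=\pm a$ of $\Gamma_P$. The two ends of $\pi(\Gamma_P)$ converge to $A$ and to $B$. Thus $J$ is a continuous bijective image of $[0,1]$, which proves {\bf statement 1}.

Next take the point of $\Gamma_Q$ with $X=-1-a$ and $t=\tau$. As $\tau\to0$, it tends to $(-1-a,0,0)$. The backward trajectory of this limit runs along the real axis and passes $X=-20$ in finite time. Use continuous dependence on the initial point, and decrease $b$. For all $\tau\le b$ the backward trajectory then reaches $|W|=20$ inside $\Sigma_C$, keeping $X<-1$ and $t\le2\tau$. By Lemma \ref{Thm.Outside}, this end of $\pi(\Gamma_Q)$ converges to $C$.

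\medskip
{\bf Step 4.} \emph{The fourth end accumulates inside $J$.}

Put $\gamma(\tau):=(-1+a,\eta(-1+a,\tau),\tau)$ and $\ell(\tau):=\pi(\gamma(\tau))$. The backward trajectory of $(-1+a,0,0)$ runs along the real axis and crosses $X=\frac12$ transversally in finite time. Decrease $b$ again. For all $\tau\le b$ the backward trajectory of $\gamma(\tau)$ then reaches $X=\frac12$, at a point $p(\tau)\in S_\delta$. It does so in a uniformly bounded time $T(\tau)$, staying in $N\cap\{\tau\le t\le2\tau\}$.

Beyond $p(\tau)$ it keeps $X\ge\frac12$ while in $N$. If it leaves $N$, then it stays in $\Sigma_A$ or in $\Sigma_B$, where $X\ge20\cos\frac{4\pi}9>3$. Thus
\begin{equation}\label{Eq.Right}
X\ge\tfrac12\quad\text{on the whole trajectory between $p(\tau)$ and $\ell(\tau)$.}
\end{equation}
As $x(C)<0$, we get $C\notin\Lambda$.

Now take $q\in\pi(\Gamma_Q)$, and fix $c$ with $G(-1+a)<c<\frac23$. The trajectory of $q$ enters the open set $\{|W|<20,\ 0<t<t_c,\ G>c\}$. Hence there is $t_1>0$ such that the trajectories of all the points of $L$ near $q$ visit this set with $t>t_1$. After the visit they keep $G>c$, by \eqref{Eq.Levels}. Before the visit they have $t>t_1$ whenever they are in $N$, because they do not leave $N$, and $t$ decreases there. But for small $\tau$ the point $\gamma(\tau)\in N$ has $G<c$ and $t<t_1$. So $\ell(\tau)$ avoids a neighborhood of $q$, and $q\notin\Lambda$.

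Altogether $\Lambda\subseteq J$. Therefore the continuous bijection $[0,1)\to R$ is proper, and so is a homeomorphism. The set $R=L\setminus J$ is open. Finally, $\Lambda$ is a decreasing intersection of non-empty compact connected sets. This proves {\bf statement 2}.

\medskip
{\bf Step 5.} \emph{The splitting of the connection.}

Put $\lambda:=2(X-\kappa)$, so that $\dot Y=-\lambda Y+\psi\chi$. Along the forward trajectory of a point of $D_Q$ we have $\lambda\le-1$, and $Y$ is bounded. Therefore at that point
\[
\eta=-\int_0^\infty e^{\int_0^\sigma\lambda}\,\psi\chi\,d\sigma.
\]
Thus $\eta\le0$ on $D_Q$ in the case (P). Moreover $\eta=0$ on $D_Q$ if $\epsilon=0$, and also in the case (F), where $\chi$ vanishes on $D_Q$.

Solve the same linear equation backwards, from $\gamma(\tau)$ to $p(\tau)$:
\begin{equation}\label{Eq.Splitting}
Y(p(\tau))=K_0\cdot\eta(-1+a,\tau)-\int_0^{T(\tau)}K(\bar\sigma)\,\psi(t)\chi(X)\,d\bar\sigma .
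\end{equation}
Here $K_0$ and $K$ are exponentials of integrals of $\lambda$ over bounded intervals. So they lie between two positive constants, independent of $\tau$. On this piece of the trajectory $t\in[\tau,2\tau]$. Also $\int\chi(X)d\bar\sigma$ is bounded below by a positive constant, since $X$ passes through $0$ with bounded speed.

{\bf Statement 3.} Let $\epsilon=0$. Then $y'=-2xy$, so the sign of $y$ is constant on trajectories. Hence $y(\ell(\tau))=0$, and $\Lambda\subseteq J\cap\{y=0\}$. The arc $\Gamma_P$ has exactly one point with $Y=0$, and $y(A),y(B)\neq0$. Thus $\Lambda$ is one interior point of $J$.

Let $\epsilon>0$. Then \eqref{Eq.Splitting} gives $Y(p(\tau))\le-\mathrm{const}\cdot\tau^{k-4}$, with a positive constant. The Claim applies to $p(\tau)$, with $e=-1$. Hence $\ell(\tau)\to B$.

{\bf Statement 4.} By \eqref{Eq.Right}, the trajectory between $\gamma(\tau)$ and $\ell(\tau)$ meets the support of $\Phi$ only between $\gamma(\tau)$ and $p(\tau)$. There $t\in[\tau,2\tau]$. As $\eta=0$, this gives 4.i.

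Between $p(\tau)$ and $\ell(\tau)$ one has $y'=-2xy$. So $y(\ell(\tau))$ has the sign of $Y(p(\tau))$, and \eqref{Eq.Splitting} gives 4.ii.

In 4.iii, formula \eqref{Eq.Splitting} gives $|Y(p(\tau_j))|\ge\mathrm{const}\cdot e^{-1/\sqrt{\tau_j}}$, with the sign opposite to that of $\varphi$. Thus $\tau_j\log|Y(p(\tau_j))|\to0$. The Claim applies, as $\chi=0$ for $X\ge\frac12$.

For 4.iv, start on the side $t=b$ or on the side $X=-1-a$ of $\Gamma_Q$, where $Y=0$. While in $N$, the backward trajectory has $t\ge b$ in the first case and $X<-1$ in the second. Outside $N$ it lies in one of the sectors, where $|X|>3$. So $\Phi=0$ along it, and $y$ stays zero.

Finally, take a bounded family of functions $\varphi$ of type (F). The estimates \eqref{Eq.Estimates}, \eqref{Eq.Horn.Estimates} hold uniformly, and \eqref{Eq.Estimates} gives a uniform constant $c_0$ in \S\ref{Sec.Notations}.ii. Near $P$ and $Q$ the field \eqref{Eq.Horn} does not involve $\varphi$, so $\xi,\eta,a$ can be taken the same. For bounded $W$ the field differs from its restriction to $t=0$ by $O(t)$, uniformly. By Gronwall's inequality, the choices of $b$ in Steps 3 and 4 are uniform too.
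\end{proof}

\section{The failure of finite and of infinite determinacy}

A \emph{tripod} is the union of three arcs that share one endpoint and are otherwise disjoint.

\begin{Theorem}\label{Thm.Main}
Let $f=\frac{x^3}{3}-xy^2-xt^4-\frac{t^5}{5}$.
\begin{enumerate}[\bf 1.]
\item The link $L(f)$ is a tripod. For every $k\ge6$ and $\epsilon\ne0$ the link $L(f+\epsilon yt^k)$ is an arc. The germs $S(f)$ and $S(f+\epsilon yt^k)$ are not homeomorphic. In particular, $\nabla f$ is not finitely determined, even among the gradients of polynomials.
\item There is a family $\{g_\bs\}$ of $2^{\aleph_0}$ smooth germs, all with the Taylor series $f$, satisfying:
\begin{enumerate}[\bf i.]
\item The set $S(g_\bs)$ fails to be locally connected at points arbitrarily close to $o$. Hence it has no triangulation and no Whitney stratification.
\item The links $L(g_\bs)$ are pairwise non-homeomorphic. Hence the fields $\nabla g_\bs$ are pairwise non-equivalent.
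\end{enumerate}
\item Both statements hold in $\R^n$, for each $n\ge3$, with $f$ replaced by $f+x_4^2+\cdots+x_n^2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Step 1 treats the polynomial perturbations. In Step 2 we encode a sequence of signs in a flat perturbation. In Steps 3 and 4 we show that such sequences give continuum many links.

\medskip
{\bf Step 1.} Using the reflection $y\to-y$, we may assume $\epsilon\ge0$. By Lemma \ref{Thm.Link} the open end of $R$ converges to one point of $J$. This is an interior point if $\epsilon=0$, and an endpoint if $\epsilon>0$. Thus $L$ is a continuous bijective image of a tripod, respectively of an arc. By compactness this bijection is a homeomorphism.

The cone over an arc embeds in $\R^2$. In the cone over a tripod, each neighborhood of the vertex contains the product of a tripod with an interval. This product does not embed in $\R^2$. Indeed, by invariance of domain the image of two of its pages would contain a neighborhood of an interior point of the common edge, and so would meet the third page off that edge. This proves {\bf statement 1}.

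\medskip
{\bf Step 2.} Put $\tau_m:=4^{-m}$. Fix a smooth function $0\le\beta\le1$, supported in $(0.8,\,2.5)$, with $\beta=1$ on $[1,2]$. For a sequence $\bs=(s_m)_{m\ge1}$ with $s_m\in\{-1,0,1\}$ define
\[
\varphi_\bs(t):=e^{-1/\sqrt t}\sum_m s_m\,\beta(t/\tau_m)\quad(t>0),\qquad g_\bs:=f+y\,\varphi_\bs(t)\chi(x/t^2).
\]
The supports of the summands are disjoint. The functions $\varphi_\bs$, extended by zero, form a bounded family of type (F). So $g_\bs-f$ is flat, and Lemma \ref{Thm.Link} applies with common $\rho,\delta,b$. Write $L_\bs=J_\bs\sqcup R_\bs$. The points $A,B$ do not depend on $\bs$.

Take the linear function $u:=-y/y(A)$ on $\R^3$, so that $u(A)=-1$ and $u(B)=1$. For $\tau\in[\tau_{m+1},\tau_m]$ the segment $[\tau,2\tau]$ meets the supports of only the summands $m$ and $m+1$. By part 4 of Lemma \ref{Thm.Link} there is $m_0$, independent of $\bs$ and with $\tau_{m_0-1}\le b$, such that the following holds for $m\ge m_0-1$.
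\begin{itemize}
\item[(a)] $|u(\ell(\tau_m))-s_m|<\frac1{10}$, and $u(\ell(\tau_m))=0$ if $s_m=0$.
\item[(b)] The restriction of $u\circ\ell$ to $[\tau_{m+1},\tau_m]$ depends only on $m,s_m,s_{m+1}$. It is $\ge0$ if $s_m,s_{m+1}\ge0$, and it is $\le0$ if $s_m,s_{m+1}\le0$.
\end{itemize}
The bound in (a) is uniform in $\bs$ because $\ell(\tau_m)$ depends only on $m$ and $s_m$.

Suppose that both $1$ and $-1$ occur in $\bs$ infinitely often. Then $A,B\in\Lambda$, and so $\Lambda=J_\bs$. Each point $q\ne C$ of $R_\bs$ separates the preceding part of $R_\bs$ from the rest of $L_\bs$. Therefore a connected set that meets both $R_\bs$ and $J_\bs$ contains a tail of $R_\bs$, and its closure contains $J_\bs$. Hence no point of $J_\bs$ has arbitrarily small connected neighborhoods. So $J_\bs$ is exactly the set where $L_\bs$ is not locally connected.

As $S_\delta\setminus o\cong L_\bs\times[-\delta,0)$, the stable set is not locally connected along the cone over $J_\bs$, away from its vertex. A locally closed Whitney stratified set is triangulable, \cite{Goresky}, and so is locally connected. This proves {\bf 2.i} for all such sequences.

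\medskip
{\bf Step 3.} We now select the sequences. The idea of coding sequences by the turns of a ray goes back to \cite{Waraszkiewicz}.

The \emph{oscillation} of $u$ on an arc is the largest $d$ for which the arc contains points $p_1<q_1<p_2<\cdots<q_{d-1}<p_d$ with $u(p_i)\ge\frac23$ and $u(q_i)\le\frac13$. It is finite, by uniform continuity. For $m\ge m_0$ and $(s_{m-1},s_m,s_{m+1})=(0,1,0)$, let $\nu(m)\ge1$ be the oscillation on the arc $\ell([\tau_{m+1},\tau_{m-1}])$. By (b), it depends only on $m$.

Let $E_d$ be the word made of $d$ copies of $(1,0)$, followed by $(-1,0)$. Call $\bs$ \emph{admissible} if $s_m=0$ for $m<m_0$, and the rest of $\bs$ is an infinite succession of words, where the word starting at a position $m$ is either $E_1$ or $E_{\nu(m)+1}$. There are $2^{\aleph_0}$ admissible sequences.

We claim: \emph{if $\bs\ne\bs'$ are admissible, then no homeomorphism $h:L_\bs\to L_{\bs'}$ satisfies $|u\circ h-u|<\frac1{10}$.}

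Suppose $h$ does. By Step 2 it maps $R_\bs$ onto $R_{\bs'}$, and it necessarily preserves the order. By 4.ii and 4.iv of Lemma \ref{Thm.Link}, $u$ vanishes on $R_\bs$ up to the point $\ell(\tau_{m_0-1})$. Cut the rest of $R_\bs$ into consecutive arcs $I_1,I_2,\dots$ at the points $\ell(\tau_m)$ for which $s_m$ is a zero adjacent to a letter $-1$. Thus $I_{2j-1}$ carries the letters $1$ of the $j$th word, and $I_{2j}$ carries its letter $-1$. By (a) and (b), $u\ge0$ on the odd arcs and $u\le0$ on the even arcs. Also $u=0$ at the cuts, and each arc has a point with $|u|>\frac9{10}$. Cut $R_{\bs'}$ in the same way. For a point $p$ of either ray with $u(p)\ne0$, let $i(p)$ be the number of its arc.

If $|u(p)|>\frac1{10}$, then $i(h(p))\ge i(p)$. This is clear for $i(p)=1$. For $i(p)>1$ take a point $p^-$ of the preceding arc with $|u(p^-)|>\frac9{10}$. Then $h(p)$ follows $h(p^-)$, and $u$ has opposite signs at these two points. By induction, $i(h(p))>i(h(p^-))\ge i(p)-1$. The same holds for $h^{-1}$. Hence $i(h(p))=i(p)$ whenever $|u(p)|>\frac9{10}$.

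Take the first word in which $\bs$ and $\bs'$ differ. Say it is the $j$th word, and it starts at the position $m$. By symmetry we may assume that it is $E_{\nu(m)+1}$ in $\bs$ and $E_1$ in $\bs'$. The arc $I_{2j-1}$ of $R_\bs$ contains $\nu(m)+1$ points with $u>\frac9{10}$, separated by zeros of $u$. Their images lie in the arc $I_{2j-1}$ of $R_{\bs'}$. They have $u>\frac8{10}$, and are separated by points with $u<\frac1{10}$. But the oscillation on that arc is $\nu(m)$. This contradiction proves the claim.

\medskip
{\bf Step 4.} Fix an admissible $\bs$. For each admissible $\bs'$ with $L_{\bs'}\cong L_\bs$ choose a homeomorphism $h_{\bs'}:L_\bs\to L_{\bs'}$. Apply Step 3 to the maps $h_{\bs''}\circ h_{\bs'}^{-1}$. It shows that the functions $u\circ h_{\bs'}\in C^0(L_\bs)$ are at mutual distances $\ge\frac1{10}$. The space $C^0(L_\bs)$ is separable, so there are only countably many such $\bs'$.

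Thus the admissible sequences give $2^{\aleph_0}$ homeomorphism types of links. Keep one sequence for each type. Together with \S\ref{Sec.Notations}.ii this proves {\bf 2.ii}.

For {\bf statement 3}, add $x_4^2+\cdots+x_n^2$ to all the functions. The Milnor number does not change. The new coordinates satisfy $x_i'=2x_i$, so they vanish on the stable set. Hence the stable sets and the links do not change either.
\end{proof}

\begin{Example}
(What the known invariants see.) The tripod and the arc are both contractible, in agreement with \cite{NS}. Thus cohomology does not distinguish $\nabla f$ from $\nabla(f+yt^k)$. By Lemma \ref{Thm.Link}, all the stable sets above consist of the same pieces: the origin, three rays, and two one-parameter families of trajectories. Each of these trajectories has a tangent at $o$. The terms of high order change only the way one family is attached to the other.
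\end{Example}

In the plane, under mild restrictions on a fixed potential, only finitely many types of gradient occur as the metric varies, \cite{Shafer}. In higher dimensions this fails even for metrics with a fixed Taylor series.

\begin{Corollary}\label{Thm.Metrics}
Let $n\ge3$, and fix the polynomial $F=f+x_4^2+\cdots+x_n^2$.
\begin{enumerate}[\bf 1.]
\item For every $l$ there is an analytic Riemannian metric on $(\R^n,o)$, with the Euclidean $l$-jet, for which the stable set of $F$ is not homeomorphic to the Euclidean one.
\item There are $2^{\aleph_0}$ smooth metrics, with the Euclidean Taylor series, for which the gradients of $F$ are pairwise non-equivalent and the stable sets are not locally connected.
\end{enumerate}
All these metrics can be taken of zero curvature.
\end{Corollary}
\begin{proof}
Work in the ring of analytic germs for part 1, and of smooth germs for part 2. Let $\fm$ be the maximal ideal, and let $\fj$ be the Jacobian ideal of $F$. Then $\fj\supseteq\fm^{16}$. Tougeron's implicit function theorem, \cite[Ch.~III, Theorem 3.2]{Tougeron}, gives the following. If $I\subseteq\fm$ is an ideal and $g-F\in I\cdot\fj^2$, then $g=F\circ\Psi$, where the components of $\Psi-\mathrm{Id}$ belong to $I\cdot\fj$.

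Apply this to the functions of Theorem \ref{Thm.Main}. For part 1 take $I=\fm^{l+2}$ and $g=F+yt^k$, with $k\ge l+34$. For part 2 take for $I$ the ideal of flat germs. It satisfies $I=I\cdot\fj^2$, since a flat germ is the product of $|p|^{32}$ and a flat germ.

In both cases $\Psi$ is a local diffeomorphism. The image of the Euclidean metric under $\Psi$ has zero curvature and the required jet. Finally, $\Psi$ takes $\nabla g$ to the gradient of $F$ for this metric.
\end{proof}

\end{document}
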